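\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\AAA}{\mathbb A}
\newcommand{\OO}{\mathcal O}

\begin{document}

\begin{center}
{\Large\bf HARTSHORNE'S SPLITTING CONJECTURE FOR\\[2mm] BUNDLES WITH A UNIPOTENT SYMMETRY}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

{\bf Abstract:} Let $E$ be a vector bundle of rank $r$ on complex $\PP^n$, invariant under one nontrivial unipotent projective transformation. We prove that $E$ is a sum of line bundles if $r=2$ and $n\ge4$, or if $r$ is arbitrary and $n\ge5r^4$. No assumption is made on stability or on Chern classes. In these ranges the connected symmetry group of a nonsplit bundle is therefore a torus. We also determine the Jordan types of the unipotent symmetries of instanton bundles on $\PP^3$.

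\section{Introduction}

Let $E$ be a vector bundle on $\PP^n=\PP(V)$ over $\CC$. Its symmetry group is $Sym(E)=\{g\in PGL(V)\mid g^*E\simeq E\}$, with identity component $Sym^0(E)$. These groups are the stabilizers for the action of $PGL(V)$ on moduli spaces of bundles. Costa and Ottaviani \cite{CO} studied them for instanton bundles on $\PP^3$, in connection with Simpson's question about the stable points of this action.

In higher dimension the basic problem is whether bundles of small rank exist at all. Hartshorne conjectured that every rank $2$ bundle on $\PP^n$ splits for $n\ge7$, and asked for indecomposable bundles of small rank in general (\cite{Har74}, \cite{Har79}). There is no $r\ge2$ for which all bundles of rank $r$ are known to split on some $\PP^n$. Symmetry has been the main source of examples. The tangent bundle, the nullcorrelation bundles, the special instanton bundles and the Horrocks bundle on $\PP^5$ are all invariant under a copy of $SL(2)$, and hence under a unipotent transformation.

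The splitting theorems for symmetric bundles that we know require a large group. A bundle of rank $r<n$ splits if it is homogeneous (see \cite{OSS}), or invariant under a maximal torus (Kaneyama \cite{Kan}, Klyachko \cite{Kly}). The closest result to ours is that of Ilten and S\"uss \cite{IS}: a bundle equivariant for an effective action of a $d$-dimensional torus splits if $r<\min(n,d)$. We show that a single unipotent element suffices, in every rank.

\vspace{3mm}
\noindent{\bf Theorem A:} {\em Let $E$ be a bundle of rank $r$ on $\PP^n$ such that $Sym(E)$ contains a nontrivial unipotent element. If $n\ge5r^4$, then $E$ splits.}
\vspace{3mm}

In rank $2$ we obtain the optimal range, which contains the range of Hartshorne's conjecture.

\vspace{3mm}
\noindent{\bf Theorem B:} {\em Let $E$ be a bundle of rank $2$ on $\PP^n$ such that $Sym(E)$ contains a nontrivial unipotent element. If $n\ge4$, then $E$ splits.}
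\vspace{3mm}

Thus, in these ranges, no nonsplit bundle is invariant under any nontrivial linear action of $SL(2)$ or of the additive group, and $Sym^0(E)$ is a torus for every nonsplit $E$. Theorem A follows from a more precise statement.

\vspace{3mm}
\noindent{\bf Theorem C:} {\em Let $E$ be a nonsplit bundle of rank $r$ on $\PP^n$. Let $g\ne1$ be a unipotent element of $Sym(E)$ with $b$ Jordan blocks, the largest of size $\ell$.
\begin{itemize}
\item[(i)] If $b\ge2$, then $\ell\le r$ and $b\le2r(r-1)$.
\item[(ii)] If $b=1$, then $n<2r^2(2r^2+r-1)$.
\end{itemize}}

The inequality $\ell\le r$ is sharp for every $r$ (Example \ref{sharp}). We do not expect the bound $5r^4$ to be sharp. Our method says nothing about bundles for which $Sym^0(E)$ is a torus, possibly trivial, so Hartshorne's conjecture itself is not settled here.

The proofs restrict $E$ to invariant subspaces. Transvections are treated in Section 4 by a local version of a theorem of Tango \cite{Tan}. In Section 5 we treat a long Jordan block. We degenerate $E$ to a bundle which, outside a linear subspace, depends on only $r$ coordinates of the block. This uses the saturation of lattices of G\'erard and Levelt \cite{GL}. When there is a single block, the limit gives a system of differential equations attached to each polynomial of degree at most $n$, always with trivial monodromy. In Section 6 we use the first variation of the monodromy to construct a connection, which forces splitting as in \cite{Ati}. The idea of studying an invariant bundle at the zeros of the vector field goes back to Bott and to Carrell and Lieberman \cite{CL}. Section 7 contains the proofs of the three theorems and the application to instanton bundles.

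\section{Generalities about invariant bundles}

In this section we translate invariance into a statement about derivations. We always assume $r\ge2$ and $n\ge2$.

\begin{nota}
Let $S$ be the homogeneous coordinate ring of $\PP^n$. For a bundle $E$ we write $H^i_*(E)=\bigoplus_tH^i(E(t))$ and $M=H^0_*(E)$. This is a finitely generated reflexive graded $S$-module, locally free outside the origin. It is free at the origin if and only if $E$ splits.
\end{nota}

We use two theorems of Horrocks (\cite{OSS}; I.2.3.1 and I.2.3.2). A bundle $E$ splits if and only if $H^i_*(E)=0$ for $0<i<n$. Moreover, $E$ splits as soon as its restriction to one linear subspace of dimension at least $2$ splits.

\begin{defn}
A {\em lift} of a derivation $\delta$ to a module is a $\CC$-linear operator $\nabla$ such that $\nabla(am)=\delta(a)m+a\nabla m$.
\end{defn}

\begin{lemma}\label{fitting}
Let $A$ be a finitely generated $\CC$-algebra. If a derivation $\delta$ lifts to a finitely generated $A$-module $N$, then the Fitting ideals of $N$ and their minimal primes are $\delta$-stable.
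\end{lemma}

\noindent{\bf Proof.} Let $\epsilon^2=0$. The automorphism $1+\epsilon\nabla$ of $N[\epsilon]$ is semilinear over $1+\epsilon\delta$, and Fitting ideals commute with base change. Hence they are stable. In characteristic zero the minimal primes of a stable ideal are stable (\cite{Sei}). \qed

\vspace{3mm}
For a module of rank $r$ over a domain, $Fitt_r$ defines the locus where the module is not locally free. So the components of this locus are invariant.

Write a unipotent $g\ne1$ as $\exp D$, where $D$ is a derivation of $S$ induced by a nilpotent endomorphism of the space of linear forms. The {\em type} of $g$ is the list of sizes of its Jordan blocks.

\begin{lemma}\label{lift}
If $g\in Sym(E)$, then $D$ has a locally nilpotent lift $\nabla$ to $M$, of degree $0$.
\end{lemma}

\noindent{\bf Proof.} $Sym(E)$ is a constructible subgroup, hence closed. So it contains $g_t=\exp(tD)$ for all $t\in\CC$, and $\dim Hom(E,g_t^*E)$ is constant. By Grauert's theorem the identity of $E$ extends to a family of isomorphisms near $t=0$. Differentiating gives a lift of degree $0$. Its generalized eigenspaces are $S$-submodules, because $D$ is locally nilpotent. We subtract the eigenvalue on each of them. \qed

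\vspace{3mm}
Equivalently, $\exp(t\nabla)$ is a linearization for the additive group. In particular $\nabla$ induces a lift of the same kind on the restriction of $E$ to any invariant linear subspace.

\section{Useful facts about modules over local rings}

The first lemma is a form of the result of \cite{GL}.

\begin{lemma}\label{sat}
Let $R\supseteq\CC$ be a discrete valuation ring with uniformizer $\tau$, and let $\delta$ be a derivation of $R$ with $\delta\tau=0$. Let $\Lambda$ be a free $R$-module of rank $r$, and let $\nabla'$ be a lift of $\delta$ to $\Lambda[1/\tau]$ with $\tau\nabla'\Lambda\subseteq\Lambda$. Assume that $\Lambda$ has finitely many generators $m_i$, each killed by a power of $\nabla'$. Then the $R$-span $\Lambda'$ of the elements $\nabla'^km_i$, $0\le k<r$, is $\nabla'$-stable, and
\[\Lambda\subseteq\Lambda'\subseteq\tau^{1-r}\Lambda.\]
\end{lemma}

\noindent{\bf Proof.} Let $\Lambda_j$ be the span of the $\nabla'^km_i$ with $k\le j$, and put $\Lambda_{-1}=0$. The union $\Lambda_\infty$ is finitely generated and stable. Let $W_j$ be the image of $\Lambda_j$ in the $r$-dimensional space $\Lambda_\infty/\tau\Lambda_\infty$. If $W_j=W_{j+1}$, then $W_j$ contains the $m_i$ and is stable, so it is the whole space. Hence $W_{r-1}$ is the whole space, and $\Lambda_{r-1}=\Lambda_\infty$ by Nakayama's lemma. The inclusions are clear. \qed

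\vspace{3mm}
The second lemma is a local analogue of Tango's theorem on morphisms from projective spaces to Grassmannians.

\begin{lemma}\label{tango}
Let $U$ be the punctured spectrum of a regular local ring of dimension $b\ge3$. A vector bundle on $U$ generated by $m<b$ sections is trivial.
\end{lemma}

\noindent{\bf Proof.} Write $0\to K\to\OO_U^m\to Q\to0$ and argue by induction on $m$. We may assume $K,Q\ne0$. Let $s$ be the image in $Q$ of the first basis vector, and let $s^*$ be the restriction to $K$ of the first coordinate. They have no common zero.

Suppose that both vanish somewhere. Their zero loci have components of codimension at most $\operatorname{rk}Q$ and $\operatorname{rk}K$. The closures of these components contain the closed point. By Serre's inequality for heights in a regular local ring (\cite{Ser}; Chapter V), they meet in codimension at most $m<b$. So they meet in $U$, a contradiction.

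If $s^*$ vanishes nowhere, then $Q$ is generated by the other $m-1$ sections and is trivial by induction. If $s$ vanishes nowhere, then $Q/\OO_Us$ is trivial by induction. Then $Q$ is trivial because $H^1(U,\OO_U)=0$. \qed

\section{The action of a transvection}

In this section $g\in Sym(E)$ has type $(2,1,\dots,1)$, with $b$ blocks. Thus $n=b$ and
\[S=\CC[x,w,y_1,\dots,y_{b-1}],\qquad D=w\,\partial_x.\]
The fixed hyperplane is $H=\{w=0\}$. The {\em center} of $g$ is the point $p=\{w=y_1=\dots=y_{b-1}=0\}$. We put $S_0=\CC[w,y_1,\dots,y_{b-1}]$.

The operator $\nabla'=w^{-1}\nabla$ is a locally nilpotent lift of $\partial_x$ to $M[1/w]$. Apply Lemma \ref{sat} to the localization $\Lambda$ of $M$ at the prime $(w)$, and set $N=M[1/w]\cap\Lambda'$. Then $N$ is a $\nabla'$-stable graded module. Since $M$ is reflexive,
\begin{equation}\label{between}
M\subseteq N\subseteq w^{1-r}M.
\end{equation}
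Taylor's formula for $\nabla'$ gives
\begin{equation}\label{cyl}
N=N_0\otimes_{S_0}S,\qquad N_0=\ker(\nabla'|_N).
\end{equation}

\begin{prop}\label{trans}
If $b>2r(r-1)$, then $E$ splits.
\end{prop}

\noindent{\bf Proof.} The automorphism $\exp\nabla'$ of $N$ is semilinear over $x\mapsto x+1$. Therefore $M'=(\exp\nabla')M$ is a translate of $M$, and it is free at the origin. It also satisfies (\ref{between}), so
\[w^{r-1}M'\subseteq M\subseteq w^{1-r}M'.\]
Localize everything at the origin and put $Q=w^{1-r}M'/M$. Let $B$ be the local ring of $\CC[x,y_1,\dots,y_{b-1}]$ at the origin, and let $U$ be its punctured spectrum. As $Q$ is a quotient of $(B[w]/w^{2r-2})^r$, it is generated over $B$ by $m=2r(r-1)$ elements.

Outside the origin, $Q$ is the cokernel of an injective map of locally free $S$-modules. By the Auslander--Buchsbaum formula it is maximal Cohen--Macaulay over $B$ there, so it defines a vector bundle on $U$. By Lemma \ref{tango}, $H^0(U,Q)\simeq B^q$ for some $q$.

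The natural map $Q\to B^q$ is injective, because $M$ has depth at least $2$. It is also surjective. Otherwise $q\ge1$ and the maximal minors of $B^m\to B^q$ would generate a proper ideal, of height at most $m-q+1<b$, whereas they have no common zero on $U$. Hence $Q$ is free over $B$. So $Q$ has projective dimension at most $1$ over the local ring of $S$, and $M$ is free at the origin. \qed

\vspace{3mm}
In rank $2$ we can describe $N$ exactly. Since $D(S)\subseteq wS$, the lift $\nabla$ induces a nilpotent $\OO_H$-linear endomorphism $\nu$ of $E|_H$.

\begin{lemma}\label{cone}
Let $E$ be nonsplit of rank $2$, and let $b\ge3$. Then $\nu\ne0$, and $\ker\nu\simeq\OO_H(a)$ for some $a$. The zero scheme $Z$ of the inclusion $\OO_H(a)\to E|_H$ contains $p$, and it is a complete intersection of two hypersurfaces in $H$. If these have degrees $d_1,d_2$, then $N$ has three generators and one relation, whose entries have degrees $1,d_1,d_2$.
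\end{lemma}

\noindent{\bf Proof.} If $\nu=0$, then $N=M$ is locally free at $p$. By (\ref{cyl}) and faithful flatness, $N_0$ is then free, and $E$ splits. So $\nu$ has generic rank one. Its kernel is reflexive, hence a line bundle $\OO_H(a)$. It is saturated, so $Z$ is empty or has pure codimension $2$ in $H$. As $E|_H$ does not split, $Z$ is not empty.

The image and kernel of $\nu$ agree generically, so the sheaf associated to $wN$ is
\[K=\ker\bigl(E\to E|_H/\OO_H(a)\bigr).\]
Near a point of $H$ choose a frame $e_1,e_2$ of $E$ and a section $s=s_1e_1+s_2e_2$ lifting a generator of $\OO_H(a)$. Then $K$ is generated by $we_1,we_2,s$, with the single relation $(s_1,s_2,-w)$. Thus $Fitt_2(N)$ defines the scheme $Z$ in $\PP^b$.

By (\ref{cyl}) this ideal is extended from the homogeneous ideal $J=Fitt_2(N_0)$ of $S_0$. Since $Z\ne\emptyset$, we have $p\in Z$. The presentation above is therefore minimal at $p$. Betti numbers are preserved by flat local extensions, so $N_0$ has three minimal generators and one relation. Its entries generate $J$, which has height $3$ and contains the linear form $w$. The remaining assertions follow. \qed

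\begin{cor}\label{small}
A rank $2$ bundle on $\PP^4$ invariant under a unipotent element of type $(2,1,1,1)$ or $(2,2,1)$ splits.
\end{cor}

\noindent{\bf Proof.} Suppose that $E$ is nonsplit. In the first case $Z$ is a complete intersection curve in $H=\PP^3$. Then $H^1_*(E|_H)=0$, and $H^2_*(E|_H)=0$ by duality. So $E|_H$ splits, a contradiction.

In the second case write $D=w_1\partial_{x_1}+w_2\partial_{x_2}$ in coordinates $x_1,x_2,y,w_1,w_2$. Let $\nu$ be the endomorphism induced on the fixed plane $F=\{w_1=w_2=0\}$. On each hyperplane $\{w_2=\lambda w_1\}$, $\lambda\in\CC$, we obtain a transvection. Its fixed plane is $F$, its endomorphism is $\nu$, and its center is $(x_1:x_2:y)=(1:\lambda:0)$. By Lemma \ref{cone}, all these centers lie in the finite scheme $Z\subseteq F$ determined by $\nu$. This is impossible. \qed

\section{The action of a long Jordan block}

In this section $g\in Sym(E)$ has type $(\ell)$ or $(\ell,1)$, with $\ell\ge r+1$. We treat the two cases together, omitting the variable $y$ in the first. Thus
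\[S=\CC[x_0,\dots,x_{\ell-1},y],\qquad Dx_i=x_{i+1}\ \ (i<\ell-1),\qquad Dx_{\ell-1}=Dy=0.\]

\begin{nota}
Let $S'=\CC[x_0,\dots,x_{r-1},y]$. Let $\Omega\subseteq\operatorname{Spec}S$ and $\Omega'\subseteq\operatorname{Spec}S'$ be the open sets where $(x_0,y)\ne0$. Besides the degree we use a second grading, the {\em weight}, in which $x_i$ has weight $i$ and $y$ has weight $0$.
\end{nota}

\begin{prop}\label{limit}
There is a vector bundle on $\PP^n\times\AAA^1$ whose fibers over $\AAA^1\setminus0$ are projective transforms of $E$, and whose fiber $E_0$ over $0$ has the following properties.
\begin{itemize}
\item[(i)] $H^0_*(E_0)$ is graded by weight and has a lift of $D$ of degree $0$ and weight $1$.
\item[(ii)] The bundle defined by $E_0$ on $\Omega$ is the pullback of a bundle on $\Omega'$.
\item[(iii)] In type $(\ell)$, the bundle $E_0$ has a frame $e_1,\dots,e_r$ on $\{x_0\ne0\}$ whose members are homogeneous, of degree $0$ and of weights $c_1,\dots,c_r\in\{0,\dots,r-1\}$.
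\end{itemize}
If $E_0$ splits, then $E$ splits.
\end{prop}

\noindent{\bf Proof.} Let $\tau$ be a variable of degree $0$ and weight $-1$, with $D\tau=0$. Define $\sigma\colon S\to S[\tau]$ by $x_i\mapsto\tau^ix_i$ and $y\mapsto y$, and put $M^\sigma=M\otimes_{S,\sigma}S[\tau]$. We give $M\otimes1$ weight $0$. Since $D\sigma=\tau^{-1}\sigma D$, the formula
\[\nabla'(m\otimes a)=\tau^{-1}\nabla m\otimes a+m\otimes Da\]
defines a lift of $D$ to $M^\sigma[1/\tau]$, of degree $0$ and weight $1$.

The module $M^\sigma$ is locally free on $\Omega\times\AAA^1$. Let $\Lambda$ be its localization at the prime $(\tau)$, and let $m_i$ be homogeneous generators of $M$. By Lemma \ref{sat} the elements
\begin{equation}\label{gens}
\tau^{-k}\nabla^km_i\otimes1,\qquad0\le k<r,
\end{equation}
span a stable lattice $\Lambda'$. Put $N=M^\sigma[1/\tau]\cap\Lambda'$. This module is bigraded and $\nabla'$-stable. It is finitely generated, being contained in $\tau^{1-r}(M^\sigma)^{\vee\vee}$. On $\Omega\times\AAA^1$ we have $M^\sigma\subseteq N\subseteq\tau^{1-r}M^\sigma$.

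\vspace{2mm}
\noindent{\em Claim 1:} The sheaf $Q=(N/\tau N)|_\Omega$ is torsion-free and is pulled back from $\Omega'$.

It is torsion-free because it embeds in $\Lambda'/\tau\Lambda'$. Consider the locally free $\OO_\Omega$-module
\[P=\tau^{1-r}M^\sigma/\tau M^\sigma.\]
Modulo $\tau^r$, the map $\sigma$ takes values in $S'[\tau]/\tau^r$. Hence $P$, the action of $\tau$ on it, and the elements (\ref{gens}) are all pulled back from $\Omega'$. The subsheaf $N/\tau M^\sigma\subseteq P$ is the saturation over $\OO_\Omega$ of the $\OO_\Omega[\tau]$-span of those elements. Saturation commutes with adjoining polynomial variables. So this subsheaf is pulled back, and so is its quotient by $\tau$, which is $Q$.

\vspace{2mm}
\noindent{\em Claim 2:} $Q$ is locally free.

Otherwise let $\mathfrak p\subseteq S$ be the prime of a component of its nonfree locus. By Claim 1, $\mathfrak p$ is extended from $S'$ and has height at least $2$. By Lemma \ref{fitting}, $D$ acts on the fraction field $L$ of $S/\mathfrak p$. Because of the height, some $x_j$ with $j<r$ is algebraic over the subfield $\CC(y,x_0,\dots,x_{j-1})$ of $L$. The algebraic closure of this subfield in $L$ is then $D$-stable, so it contains $x_r$. But $\mathfrak p$ is extended from $S'$, so $x_r$ is transcendental over the image of $S'$. This contradiction proves the claim. Here we used $\ell\ge r+1$.

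\vspace{2mm}
Since $\tau$ is a nonzerodivisor on $N$, Claim 2 shows that $N$ is locally free along $\Omega\times0$, and hence on $\Omega\times\AAA^1$. Every minimal prime of its nonfree locus thus contains $x_0$ and $y$. Being $D$-stable, it contains all the $x_i$. Therefore $N$ defines a vector bundle on $\PP^n\times\AAA^1$, and (i) and (ii) hold.

In type $(\ell)$, the degree zero part of $H^0(\Omega,Q)$ is a projective module, graded by weight, over the positively graded ring $\CC[x_1/x_0,\dots,x_{\ell-1}/x_0]$. So it has a homogeneous basis. The weights of this basis are nonnegative, because those of $P$ are. They are at most $r-1$, because the elements (\ref{gens}) have weights at most $r-1$ and span $Q$ generically. This proves (iii).

The last assertion follows from semicontinuity and Horrocks' criterion. \qed

\begin{cor}\label{long}
If $g$ has type $(\ell,1)$ with $\ell\ge r+1$, then $E$ splits.
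\end{cor}

\noindent{\bf Proof.} The complements of $\Omega$ and $\Omega'$ have codimension $2$. Taking sections in (ii) gives $H^0_*(E_0)=N'\otimes_{S'}S$ for a finitely generated $S'$-module $N'$. The left side is locally free at a nonzero point of the $x_r$-axis, and this point lies over the origin of $\operatorname{Spec}S'$. By faithful flatness $N'$ is free at the origin. Hence $E_0$ splits, and so does $E$. \qed

\section{The action of a single Jordan block}

Now let $g\in Sym(E)$ have type $(n+1)$, with $n\ge r$. We work with the bundle $E_0$ of Proposition \ref{limit} and denote its lift by $\nabla$.

Identify $V$ with the space $V_n$ of polynomials $f(t)$ of degree at most $n$, by $x_i=f^{(i)}(0)$. The flow of $D$ is translation in $t$. Put $v=f'/f$, so that $v^{(i)}$ has weight $i+1$. In the frame $e_\alpha$ we have $\nabla=D+\theta$, where the entry $\theta_{\beta\alpha}$ is a polynomial in $v,v',\dots$ of weight $1+c_\alpha-c_\beta\le r$.

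More generally, we say that a matrix of such polynomials has weight $m$ if its $(\beta,\alpha)$ entry has weight $m+c_\alpha-c_\beta$. On matrices we write $\nabla X=X'+[\theta,X]$. This operation raises the weight by one.

For $f\ne0$, pull $E_0$ back along the orbit $t\mapsto f(\,\cdot+t)$. We obtain a bundle on $\CC$ with a holomorphic connection, which has a global horizontal frame. Its coordinates in the frame $e_\alpha$ form a single-valued fundamental matrix $Y$ of the system
\begin{equation}\label{ode}
Y'+\theta Y=0,
\end{equation}
holomorphic and invertible outside the roots of $f$. So {\em the system {\rm(\ref{ode})} has trivial monodromy for every nonzero $f\in V_n$}.

Let $\delta_h$ denote the first variation as $f$ moves in the direction $h\in V_n$. We have $(Y^{-1}\delta_hY)'=-Y^{-1}(\delta_h\theta)Y$. Hence, on every circle avoiding the roots of $f$,
\begin{equation}\label{var}
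\oint Y^{-1}(\delta_h\theta)Y\,dt=0.
\end{equation}

Put $\theta_i=\partial\theta/\partial v^{(i-1)}$. Since $\delta_hv=(h/f)'$, we have $\delta_h\theta=\sum_{i=1}^r\theta_i\,(h/f)^{(i)}$. Integration by parts gives
\begin{equation}\label{parts}
\delta_h\theta=\frac hf\,\Psi+\nabla\Bigl(\sum_{j<r}A_j\,(h/f)^{(j)}\Bigr),\qquad
\Psi=\sum_{i=1}^r(-\nabla)^i\theta_i.
\end{equation}
Here $\Psi$ and the $A_j$ are matrices of polynomials in $v,v',\dots$, and $\Psi$ has weight $1$. Evaluating at $t=0$, we regard $\Psi/x_0$ as an endomorphism of the bundle defined by $E_0$ on $\{x_0\ne0\}\subseteq V_n$.

\begin{lemma}\label{connection}
Let $2\le k\le n$. If the restriction of $\Psi/x_0$ to $V_k$ has no pole along $\{x_0=0\}$, then $E_0$ splits.
\end{lemma}

\noindent{\bf Proof.} We work on $V_k$, with the module $M_k=H^0_*(E_0|_{\PP(V_k)})$. Each $h\in V_k$ defines a constant vector field $\partial_h$, and $[\partial_h,D]=\partial_{h'}$. Lift it to $M_k[1/x_0]$ by setting, in the frame $e_\alpha$,
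\[\widetilde\partial_h=\partial_h+A(h),\qquad A(h)=\sum_jA_j\,(h/f)^{(j)}\big|_{t=0}.\]
At $t=0$, equation (\ref{parts}) reads
\[\partial_h\theta=h(0)\Psi/x_0+DA(h)+A(h')+[\theta,A(h)].\]
Therefore
\begin{equation}\label{comm}
[\widetilde\partial_h,\nabla]=\widetilde\partial_{h'}+h(0)\Psi/x_0.
\end{equation}

We show by induction on $\deg h$, starting from $\widetilde\partial_0=0$, that $\widetilde\partial_h$ has no pole along $\{x_0=0\}$. The right side of (\ref{comm}) has none by induction and by hypothesis. Suppose that, in a frame of $M_k$ at the generic point of this divisor, $\widetilde\partial_h$ has leading polar term $x_0^{-m}X$ with $m\ge1$. Then the left side has the nonzero leading term $m\,x_1x_0^{-m-1}X$, a contradiction.

As $M_k$ is reflexive, all the partial derivatives lift to it. By Lemma \ref{fitting}, the nonzero ideal $Fitt_r(M_k)$ is stable under all of them, so it is the unit ideal. Thus $E_0$ splits on $\PP(V_k)$, and hence on $\PP^n$. \qed

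\begin{prop}\label{regular}
If $g$ has type $(n+1)$ and $n\ge2r^2(2r^2+r-1)$, then $E$ splits.
\end{prop}

\noindent{\bf Proof.} Put $k=2r^2$ and $d=k(k+r-1)$, so that $k\le d\le n$. By Lemma \ref{connection} and Proposition \ref{limit}, it suffices to exclude a pole of $\Psi/x_0$ on $V_k$.

Suppose there is one. Its leading coefficient vanishes on a subset of $\{x_0=0\}$ of dimension at most $k-1$. The orbits meeting this subset cover a set of dimension at most $k<\dim V_k$. So we may choose $f\in V_k$ with $k$ distinct roots such that
\[\Phi=Y^{-1}(\Psi/f)Y\]
has a pole at every root of $f$. Indeed, $\Phi$ is the matrix of $\Psi/x_0$ along the orbit, in the horizontal frame.

Since $(Y^{-1}XY)'=Y^{-1}(\nabla X)Y$, equations (\ref{var}) and (\ref{parts}) give $\operatorname{Res}_\rho(h\Phi\,dt)=0$ for every root $\rho$ of $f$ and every $h\in V_n$. Thus the polar part $\Phi_\rho$ of $\Phi$ at $\rho$ involves only powers $(t-\rho)^{-m}$ with $m\ge n+2$.

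\vspace{2mm}
\noindent{\em Claim:} There is a nonzero scalar operator $L=\sum_{j<k}p_j(t)\partial_t^j$, with polynomial coefficients of degree at most $d$, such that $L\Phi=0$.

The required equation is $\sum_jp_j\nabla^j(\Psi/f)=0$. For $j<k$, an entry of $\nabla^j(\Psi/f)$ is $1/f$ times a polynomial in $v,v',\dots$ of weight at most $r+j$. So it has poles of order at most $k+r$ at the roots of $f$, and it is $O(t^{-k})$ at infinity. After multiplication by $f^{k+r}$ it becomes a polynomial of degree at most $d$. We therefore have at most $r^2(2d+1)$ homogeneous linear equations in $k(d+1)=r^2(2d+2)$ unknowns. The claim follows.

\vspace{2mm}
Since $d\le n$, the Laurent polynomial $L\Phi_\rho$ involves only negative powers of $t-\rho$. On the other hand it equals $-L(\Phi-\Phi_\rho)$, which is holomorphic at $\rho$. Hence $L\Phi_\rho=0$ for every root $\rho$. Choose a nonzero entry of each $\Phi_\rho$. These $k$ functions are linearly independent, since their poles are different. They are all killed by the nonzero operator $L$, of order less than $k$. This is impossible. \qed

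\vspace{3mm}
In rank $2$ a single residue is enough.

\begin{prop}\label{quartic}
A rank $2$ bundle on $\PP^4$ invariant under a unipotent element of type $(5)$ splits.
\end{prop}

\noindent{\bf Proof.} It suffices to find a $\nabla$-stable line subbundle of $E_0$ on $\{x_0\ne0\}$. Indeed, its saturation in $E_0$ is a stable line bundle. By Lemma \ref{fitting}, the quotient is locally free outside a $D$-invariant closed subset of the hyperplane $\{x_0=0\}\subseteq\PP^4$, and such a subset is empty. Then $E_0$ is an extension of line bundles, so it splits.

If $c_1=c_2$, then $\theta$ is $v$ times a constant matrix, and we take an eigenvector. Otherwise we may assume $c_1=0$ and $c_2=1$, so that $\theta_{21}$ is a constant. If it is zero, we take $e_1$. In the remaining case $e_1,\nabla e_1$ is a frame, and the weights give
\[\nabla^2e_1=a\,v\,\nabla e_1+(\beta v^2+\gamma v')e_1,\qquad a,\beta,\gamma\in\CC.\]
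Pairing $e_1$ with horizontal covectors along an orbit gives a basis of single-valued solutions of $y''=avy'+(\beta v^2+\gamma v')y$. The substitution $y=f^{a/2}z$ turns this into
\begin{equation}\label{sturm}
z''=uz,\qquad u=Av^2+Bv',\qquad A=\beta+\frac{a^2}4,\quad B=\gamma-\frac a2.
\end{equation}

Take $f=t^2-1+\epsilon t^4$ with $\epsilon$ small. The monodromy of (\ref{sturm}) along $|t|=2$ is the scalar $e^{-2\pi ia}$, independently of $\epsilon$. It equals $\pm1$, since the Wronskian is constant. Now set $\epsilon=0$ and let $\delta$ denote the derivative in $\epsilon$. As in (\ref{var}), we have $\oint P\,\delta u\,dt=0$ for every product $P$ of two solutions. These products span the three-dimensional solution space of
\begin{equation}\label{third}
P'''=4uP'+2u'P.
\end{equation}
They are meromorphic at infinity, since they are single-valued and infinity is a regular singular point.

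At infinity $v=2t^{-1}+2t^{-3}+\cdots$, so
\[u=u_0t^{-2}+u_1t^{-4}+\cdots,\qquad u_0=4A-2B,\quad u_1=8A-6B.\]
The leading exponents of the solutions of (\ref{third}) are three distinct roots of $(m-1)(m(m-2)-4u_0)$, so one of them is $1$. As $u$ is even, taking the odd part gives a solution $P=t+\lambda t^{-1}+\cdots$. The coefficient of $t^{-4}$ in (\ref{third}) gives $(4u_0-3)\lambda=-2u_1$, that is
\begin{equation}\label{one}
(16A-8B-3)\lambda=12B-16A.
\end{equation}
On the other hand $\delta v=(t^4/(t^2-1))'=2t+O(t^{-3})$, and so
\[\delta u=2Av\,\delta v+B\,\delta v'=(8A+2B)+8A\,t^{-2}+O(t^{-4}).\]
The vanishing of $\oint P\,\delta u\,dt$ gives
\begin{equation}\label{two}
(4A+B)\lambda=-4A.
\end{equation}
From (\ref{one}) and (\ref{two}) we get $-4A(16A-8B-3)=(4A+B)(12B-16A)$, which simplifies to $A=B^2$.

This means $\beta=\gamma^2-a\gamma$. The nowhere vanishing section $e=\nabla e_1-\gamma ve_1$ then satisfies $\nabla e=(a-\gamma)ve$. It spans the required subbundle. \qed

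\section{Link between $Sym$ and the rank}

We now combine the preceding results.

\vspace{3mm}
\noindent{\bf Proof of Theorem C.} Part (ii) is Proposition \ref{regular}. If $b\ge2$, there are invariant subspaces $\PP^\ell$ and $\PP^b$ on which $g$ has types $(\ell,1)$ and $(2,1,\dots,1)$ respectively. Both have dimension at least $2$, so $E$ is nonsplit on both. Corollary \ref{long} gives $\ell\le r$, and Proposition \ref{trans} gives $b\le2r(r-1)$. \qed

\vspace{3mm}
\noindent{\bf Proof of Theorem A.} If $E$ is nonsplit, Theorem C gives $n+1\le b\ell\le2r^2(r-1)$ or $n<4r^4+2r^3-2r^2$. In both cases $n<5r^4$. \qed

\vspace{3mm}
\noindent{\bf Proof of Theorem B.} There is an invariant $\PP^4$ on which $g$ acts nontrivially, so we may assume $n=4$. If $E$ is nonsplit, Theorem C(i) leaves only the types $(5)$, $(2,2,1)$ and $(2,1,1,1)$. These are excluded by Proposition \ref{quartic} and Corollary \ref{small}. \qed

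\begin{cor}
Let $E$ be a nonsplit bundle of rank $r$ on $\PP^n$, with $n\ge5r^4$, or with $r=2$ and $n\ge4$. Then $Sym^0(E)$ is a torus. In particular $Sym(E)$ is reductive.
\end{cor}

\noindent{\bf Proof.} A connected linear algebraic group without nontrivial unipotent elements is a torus. \qed

\begin{cor}
Let $X\subseteq\PP^n$, $n\ge4$, be a reduced local complete intersection of codimension $2$ with $\omega_X\simeq\OO_X(e)$. If a nontrivial unipotent transformation preserves $X$, then $X$ is a complete intersection.
\end{cor}

\noindent{\bf Proof.} $X$ is connected, so $Ext^1(\mathcal I_X(e+n+1),\OO)\simeq H^0(\OO_X)$ is one-dimensional. The rank $2$ bundle given by the Serre construction is therefore unique up to isomorphism, and hence invariant. It splits by Theorem B. \qed

\begin{ex}\label{sharp}
The nullcorrelation bundle on $\PP^3$ shows that the hypothesis $n\ge4$ in Theorem B is necessary. The tangent bundle of $\PP^r$ is invariant under an element of type $(r,1)$, so the bound $\ell\le r$ is attained for every $r\ge2$.
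\end{ex}

Finally we return to $k$-instanton bundles, that is, rank $2$ bundles on $\PP^3$ with $c_1=0$, $c_2=k$ and $H^0(E)=H^1(E(-2))=0$.

\begin{thm}
A nontrivial unipotent symmetry of a $k$-instanton bundle with $k\ge2$ has type $(2,2)$ or $(4)$.
\end{thm}

\noindent{\bf Proof.} Type $(3,1)$ is excluded by Corollary \ref{long}. Suppose that the type is $(2,1,1)$, and use the notation of Lemma \ref{cone} and its proof. The instanton conditions give $H^0(E|_H(-1))=0$, so $a\le0$. The nonzero map $\mathcal I_{Z,H}(-a)\to\OO_H(a)$ induced by $\nu$ gives $a\ge0$. Hence $a=0$ and $k=\deg Z=d_1d_2$.

The sheaf $K=\ker(E\to\mathcal I_{Z,H})$ has $c_1=-1$ and $c_2=k$. It has a resolution
\[0\to\OO(-m)\to\OO(1-m)\oplus\OO(d_1-m)\oplus\OO(d_2-m)\to K\to0,\]
and $c_1=-1$ gives $m=1+(d_1+d_2)/2$. Since $H^0(K)=0$, we have $m-d_i\ge1$ for $i=1,2$, which forces $d_1=d_2$. The resolution now gives $c_2(K)=d_1$. Thus $k=d_1=d_1^2$, and $k=1$. \qed

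\begin{rem}
Both remaining types occur. Type $(2,2)$ comes from the fine action of $SL(U')$ on $V\simeq U\otimes U'$ for special instanton bundles (\cite{CO}; Theorem C). Type $(4)$ occurs for Faenzi's instanton bundles invariant under the irreducible action of $SL(2)$ (\cite{Fae}). Elements of type $(4)$ are thus the only unipotent symmetries, for $k\ge2$, which lie in none of the groups $GL(U)\times GL(U')$ considered in \cite{CO}.
\end{rem}

\end{document}
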